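\documentclass[amsmath,amssymb,aps,jmp]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle {#1}|{#2}\rangle}
\newcommand{\kb}[1]{|{#1}\rangle\langle{#1}|}
\newcommand{\tr}[1]{\mathrm{tr}\left[ {#1} \right]}
\newcommand{\fii}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\sfq}{\mathsf{Q}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\W}{{\mathcal W}}

\begin{document}

\title{A short proof of the joint-measurement uncertainty relation for error bars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
We give a short, elementary proof of the Busch--Pearson uncertainty relation for the error bar widths of a joint measurement of position and momentum. The accompanying relation for resolution widths is shown to be false as stated, and a corrected form of it is proved.
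\end{abstract}

\maketitle

\section{Introduction}

Heisenberg \cite{Heisenberg27} expected the bound $\delta q\cdot\delta p\gtrsim h$ to restrict both the spreads of position and momentum in a state and the errors made in measuring the two together. Busch and Pearson \cite{BuPe07} gave the second statement a precise form based on calibration. Their Theorem 1 asserts that the marginals $M_1,M_2$ of any approximate joint observable for position and momentum satisfy
\begin{align}
\W_{\veps_1}(M_1,\sfq)\cdot\W_{\veps_2}(M_2,\sfp)&\ge 2\pi\hbar\,(1-\veps_1-\veps_2)^2,\label{bp-err}\\
\gamma_{\veps_1}(M_1)\cdot\gamma_{\veps_2}(M_2)&\ge 2\pi\hbar\,(1-\veps_1-\veps_2)^2\label{bp-res}
\end{align}
whenever $\veps_1,\veps_2>0$ and $\veps_1+\veps_2<1$. Here $\W$ denotes the error bar width and $\gamma$ the resolution width. Their proof follows Werner \cite{Werner04} in replacing the measurement by a covariant one, obtained from an invariant mean.

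Here we prove (\ref{bp-err}) without that reduction. One formula turns the measurement into a state whose spreads are bounded by the error bars, and the uncertainty relation for states does the rest. The argument needs weaker hypotheses than that of \cite{BuPe07}, and it gives Uffink's sharper constant, which is also noted there. The underlying idea, to feed the apparatus one half of an entangled pair, was applied to error bars in finite dimensions by Miyadera \cite{Miyadera11}. What we add is a way of carrying it out for position and momentum with no approximation of the calibration states.

We do not prove (\ref{bp-res}) as stated, because it is false. Section \ref{sec:res} exhibits an approximate joint observable whose two resolution widths are both zero. We then prove a corrected relation, which holds for arbitrary observables on phase space and coincides with (\ref{bp-res}) for covariant ones. The proof of (\ref{bp-err}) is independent of that section.

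\section{Approximate measurements and their widths}

\subsection{Preliminaries}

We work in $L^2(\R)$, with the Fourier transform $(F\psi)(p)=\hat\psi(p)=(2\pi\hbar)^{-1/2}\int e^{-ipx/\hbar}\psi(x)\,dx$. The spectral measure of position, $\sfq(X)$, is multiplication by the characteristic function $\chi_X$, and that of momentum is $\sfp(Y)=F^*\sfq(Y)F$. The Weyl operators $(W(q,p)\psi)(x)=e^{ip(x-q/2)/\hbar}\psi(x-q)$ satisfy
\begin{equation}\label{weyl}
W(q,p)\sfq(X)W(q,p)^*=\sfq(X+q),\qquad W(q,p)\sfp(Y)W(q,p)^*=\sfp(Y+p).
\end{equation}
A state is a positive operator $\rho$ of trace one. An observable is a normalized positive operator measure $E$, and $\rho^E(X)=\tr{\rho E(X)}$ is its distribution in the state $\rho$. We write $J_{x;w}=[x-w/2,x+w/2]$.

From now on $\veps_1,\veps_2>0$ and $\veps_1+\veps_2<1$. We put
\[
\kappa(\veps_1,\veps_2):=\sqrt{(1-\veps_1)(1-\veps_2)}-\sqrt{\veps_1\veps_2}
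=\frac{1-\veps_1-\veps_2}{\sqrt{(1-\veps_1)(1-\veps_2)}+\sqrt{\veps_1\veps_2}}\ \ge\ 1-\veps_1-\veps_2 .
\]
The last step holds because the denominator is at most $1$, by the inequality of arithmetic and geometric means.

The following uncertainty relation for states goes back to Landau and Pollak \cite{LaPo61} and, in this form, to Uffink \cite{Uffink90}; see also \cite{DoSt89,BuHeLa07}. It is an input to the proof in \cite{BuPe07} as well. We include the standard argument for completeness.

\begin{lemma}\label{lem:state}
If a state $\sigma$ and bounded intervals $X,Y$ satisfy $\sigma^\sfq(X)\ge1-\veps_1$ and $\sigma^\sfp(Y)\ge 1-\veps_2$, then $|X|\,|Y|\ge 2\pi\hbar\,\kappa(\veps_1,\veps_2)^2$.
\end{lemma}

\begin{proof}
In the space of Hilbert--Schmidt operators consider the unit vector $v=\sigma^{1/2}$, and let $a,b$ be the normalizations of $\sfq(X)v$ and $\sfp(Y)v$. Then $\ip va\ge\sqrt{1-\veps_1}$ and $\ip vb\ge\sqrt{1-\veps_2}$. So the components of $a,b$ orthogonal to $v$ have norms at most $\sqrt{\veps_1},\sqrt{\veps_2}$, and
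\[
\kappa(\veps_1,\veps_2)\le|\ip ab|=|\ip a{\sfq(X)\sfp(Y)b}|\le\|\sfq(X)\sfp(Y)\|=\|\sfq(X)F^*\sfq(Y)\|.
\]
The last operator has kernel $(2\pi\hbar)^{-1/2}\chi_X(x)e^{ipx/\hbar}\chi_Y(p)$. Its norm is at most the $L^2$ norm of this kernel, which is $(|X||Y|/2\pi\hbar)^{1/2}$.
\end{proof}

\subsection{Error bar width}

We use the definitions of \cite{BuPe07}. An observable $M$ on $\R^2$ has marginals $M_1(X)=M(X\times\R)$ and $M_2(Y)=M(\R\times Y)$. For $\delta,w,w'>0$ consider the calibration conditions
\begin{itemize}
\item[($\alpha$)] $\rho^{M_1}(J_{q;w})\ge1-\veps_1$ for every $q\in\R$ and every state with $\rho^\sfq(J_{q;\delta})=1$;
\item[($\beta$)] $\rho^{M_2}(J_{p;w'})\ge1-\veps_2$ for every $p\in\R$ and every state with $\rho^\sfp(J_{p;\delta})=1$.
\end{itemize}
They remain true if $\delta$ is decreased or $w,w'$ are increased. The \emph{error bar width} $\W_{\veps_1}(M_1,\sfq)$ is the infimum of all $w$ for which ($\alpha$) holds with some $\delta>0$, with $\inf\emptyset=\infty$. The width $\W_{\veps_2}(M_2,\sfp)$ is defined by ($\beta$) in the same way. One calls $M$ an \emph{approximate joint observable} for $\sfq,\sfp$ if both widths are finite at every confidence level.

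\subsection{Resolution width}

The \emph{resolution width} \cite{CaHeTo07} of an observable $E$ on $\R$ is
\[
\gamma_\veps(E):=\inf\{w>0\,|\ \forall x\in\R\ \exists\rho:\ \rho^E(J_{x;w})\ge1-\veps\}.
\]
The state in this definition may depend on $x$ in an arbitrary way.

\section{Uncertainty relation for error bars}\label{sec:main}

The following theorem contains (\ref{bp-err}).

\begin{theorem}\label{thm:err}
Let $M$ be any observable on $\R^2$ for which $\W_{\veps_1}(M_1,\sfq)$ and $\W_{\veps_2}(M_2,\sfp)$ are finite. Then
\[
\W_{\veps_1}(M_1,\sfq)\cdot\W_{\veps_2}(M_2,\sfp)\ \ge\ 2\pi\hbar\,\kappa(\veps_1,\veps_2)^2\ \ge\ 2\pi\hbar\,(1-\veps_1-\veps_2)^2 .
\]
\end{theorem}

The proof uses an operator that changes neither position nor momentum by more than $\delta/2$. Given $\delta>0$, let $f=\delta^{-1/2}\chi_{J_{0;\delta}}$ and $g=\hat f$. These are real, even unit vectors, and $\hat g=f$. Let $K$ be the operator with kernel
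\begin{equation}\label{K}
K(x,y)=f(x-y)\,g\bigl(\tfrac{x+y}2\bigr),
\end{equation}
and write $K_y=K(\cdot,y)$ for its columns. It has three properties:
\begin{itemize}
\item[(i)] $\tr{K^*K}=\int\|K_y\|^2\,dy=1$;
\item[(ii)] $K_y$ vanishes outside $J_{y;\delta}$;
\item[(iii)] $FKF^*=K$.
\end{itemize}
Property (ii) is clear. For the others use the variables $u=x-y$, $s=(x+y)/2$, which have Jacobian one. This gives (i) at once. Since $kx-ly=\frac{k+l}2u+(k-l)s$, the kernel of $FKF^*$ at $(k,l)$ is $\hat f(\frac{k+l}2)\,\hat g(k-l)=K(k,l)$, which is (iii).

Now partition $\R$ into the cells $I_q=[q-\delta/2,q+\delta/2)$, $q\in\delta\Z$, and define
\begin{equation}\label{sigma}
\sigma:=\sum_{q,p\in\delta\Z}W(q,p)^*\,K^*M(I_q\times I_p)K\,W(q,p).
\end{equation}
The terms are positive and their traces add up to $\tr{K^*K}=1$, so $\sigma$ is a state. Let $\widehat M_2=FM_2F^*$ be the second marginal in the momentum representation.

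\begin{lemma}\label{lem:sigma}
For all $a\in\R$ and $w>0$,
\[
\sigma^\sfq(J_{a;w+\delta})\ge\int\ip{K_y}{M_1(J_{y-a;w})K_y}\,dy,\qquad
\sigma^\sfp(J_{a;w+\delta})\ge\int\ip{K_y}{\widehat M_2(J_{y-a;w})K_y}\,dy .
\]
\end{lemma}

\begin{proof}
For a bounded operator $A$, the kernel of $AK$ has columns $AK_y$. Hence $\tr{K^*AK\,\sfq(X)}=\int_X\ip{K_y}{AK_y}\,dy$. Using (\ref{weyl}) and summing over $p$ in (\ref{sigma}), we get
\[
\sigma^\sfq(J_{a;w+\delta})=\sum_{q}\tr{K^*M_1(I_q)K\,\sfq(J_{a+q;w+\delta})}
=\int\sum_{q:\ |y-a-q|\le(w+\delta)/2}\ip{K_y}{M_1(I_q)K_y}\,dy .
\]
The cells $I_q$ in the last sum cover $J_{y-a;w}$, and the first inequality follows. Summing over $q$ instead and using (iii), we get
\[
\sigma^\sfp(J_{a;w+\delta})=\sum_{p}\tr{K^*M_2(I_p)K\,\sfp(J_{a+p;w+\delta})}
=\sum_{p}\tr{K^*\widehat M_2(I_p)K\,\sfq(J_{a+p;w+\delta})}.
\]
This is the previous expression with $\widehat M_2$ in place of $M_1$.
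\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Take $w>\W_{\veps_1}(M_1,\sfq)$ and $w'>\W_{\veps_2}(M_2,\sfp)$, so that ($\alpha$) and ($\beta$) hold for all small $\delta$. By (ii), the vector $K_y$ has its position in $J_{y;\delta}$, and $F^*K_y$ has its momentum there. Thus ($\alpha$) and ($\beta$) give
\[
\ip{K_y}{M_1(J_{y;w})K_y}\ge(1-\veps_1)\|K_y\|^2,\qquad
\ip{K_y}{\widehat M_2(J_{y;w'})K_y}\ge(1-\veps_2)\|K_y\|^2 .
\]
Integrating over $y$, and using (i) and Lemma \ref{lem:sigma} with $a=0$, we obtain
\[
\sigma^\sfq(J_{0;w+\delta})\ge1-\veps_1,\qquad\sigma^\sfp(J_{0;w'+\delta})\ge1-\veps_2 .
\]
By Lemma \ref{lem:state}, $(w+\delta)(w'+\delta)\ge2\pi\hbar\,\kappa(\veps_1,\veps_2)^2$. Let $\delta\to0$, and then let $w,w'$ decrease to the error bar widths.
\end{proof}

We close this section with a comparison to earlier arguments. The proof in \cite{BuPe07} rewrites $M$ and the calibration conditions in terms of uniformly continuous functions, and applies an invariant mean. It then shows that the average has no weight at infinity, which uses finite error bars at all confidence levels. Finally it invokes the classification of covariant phase space observables to obtain a state. The relation is taken up again in \cite{BuPe14}, and the proofs for other error measures in \cite{Werner04,BLW14} also pass through the covariant case. Formula (\ref{sigma}) replaces all of these steps, and only the two given confidence levels are used.

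The kernel (\ref{K}) can be read as a normalized wave function of an Einstein--Podolsky--Rosen pair. Up to transposition, $K^*M(Z)K$ is the unnormalized state of the second particle after the first has produced an outcome in $Z$. The sum (\ref{sigma}) shifts each such state back by the outcome. Conditional states of this kind are the basis of Miyadera's proof \cite{Miyadera11}, which uses a maximally entangled state and is therefore confined to finite dimensions. Buscemi, Hall, Ozawa and Wilde \cite{BHOW14} treat entropic errors similarly, and reach position and momentum through a formal limit of Gaussian states. Gaussians are not admissible in ($\alpha$) and ($\beta$), which ask for strict localization. The point of (\ref{K}) is that its columns are strictly localized in both representations.

\section{Uncertainty relations for resolution widths}\label{sec:res}

\subsection{A counterexample}

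The example is a variant of von Neumann's commuting approximations to position and momentum \cite{vN29}. The outcomes are displaced within their cells so as to make each coordinate dense.

\begin{proposition}\label{prop:counter}
There is a projection valued approximate joint observable $M$ for $\sfq,\sfp$ with $\gamma_\veps(M_1)=\gamma_\veps(M_2)=0$ for all $\veps\in(0,1)$. Moreover, for all $\veps_1,\veps_2$ and every $\delta>0$, it satisfies $(\alpha)$ and $(\beta)$ with finite $w,w'$.
\end{proposition}

\begin{proof}
Choose units with $2\pi\hbar=1$. The functions $e_{nm}(x)=\chi_{[n,n+1)}(x)\,e^{2\pi imx}$, $n,m\in\Z$, form an orthonormal basis. Let $(r_n)_{n\in\Z}$ be a dense sequence in $[0,1]$, and put
\[
M(Z)=\sum_{n,m:\ (n+r_m,\ m+r_n)\in Z}\kb{e_{nm}} .
\]
Every interval of positive length contains some number $n+r_m$. In the corresponding state $e_{nm}$ the outcome of $M_1$ lies in that interval with certainty. Hence $\gamma_\veps(M_1)=0$, and likewise $\gamma_\veps(M_2)=0$.

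If $\rho^\sfq(J_{q;\delta})=1$, only those $n$ occur for which $[n,n+1)$ meets $J_{q;\delta}$. So ($\alpha$) holds with $w=\delta+2$.

It is enough to check ($\beta$) for unit vectors $\psi$ with $\hat\psi$ vanishing outside $J_{p;\delta}$, since the other admissible states are mixtures of these. We have $\hat e_{nm}(k)=e^{-2\pi ink}h(k-m)$, where $h=\hat e_{00}$ satisfies $|h(t)|\le1/(\pi|t|)$. Fix an integer $N\ge\delta$. The functions $N^{-1/2}e^{-2\pi ink}$, $n\in\Z$, are orthonormal on any interval of length $N$. Bessel's inequality therefore gives
\[
\sum_n|\ip{e_{nm}}{\psi}|^2\le N\int|h(k-m)|^2\,|\hat\psi(k)|^2\,dk .
\]
Let $R>1$ and $w'=2R+2+\delta$. If $m+r_n\notin J_{p;w'}$, then $|k-m|>R$ for all $k\in J_{p;\delta}$. Consequently
\[
\ip\psi{M_2(\R\setminus J_{p;w'})\psi}\le N\sup_k\sum_{m:\,|k-m|>R}\frac1{\pi^2(k-m)^2}\le\frac{2N}{\pi^2(R-1)} .
\]
This bound is independent of $p$ and $\psi$, and it is less than $\veps_2$ for large $R$.
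\end{proof}

Thus (\ref{bp-res}) fails. In \cite{BuPe07} it is deduced from the claim, whose proof is omitted there, that averaging over phase space does not increase resolution widths. Averaging, however, tests $M$ on all translates of one state, whereas the definition of $\gamma_\veps$ allows unrelated states at different points.

\subsection{A corrected relation}

This diagnosis suggests the following \emph{uniform resolution width}:
\[
\Gamma_\veps(M_1):=\inf\bigl\{w>0\,\big|\ \exists\rho\ \forall q,p\in\R:\ \tr{W(q,p)\rho W(q,p)^*M_1(J_{q;w})}\ge1-\veps\bigr\}.
\]
We define $\Gamma_\veps(M_2)$ in the same way, with $M_2(J_{p;w})$ in place of $M_1(J_{q;w})$. Translates of a strictly localized state are admissible in ($\alpha$), so
\[
\gamma_\veps(M_1)\le\Gamma_\veps(M_1)\le\W_\veps(M_1,\sfq).
\]
If $W(q,p)M_1(X)W(q,p)^*=M_1(X+q)$ for all $q,p,X$, the trace above does not depend on $(q,p)$, and then $\Gamma_\veps(M_1)=\gamma_\veps(M_1)$. The corresponding statements hold for $M_2$. The next theorem therefore applies to every approximate joint observable. It also gives (\ref{bp-res}) whenever the marginals are convolutions of $\sfq$ and $\sfp$ with probability measures, in particular for covariant $M$. This is the case established in \cite{CaHeTo07} and \cite[Sec.~III]{BuPe07}.

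\begin{theorem}\label{thm:res}
Let $M$ be any observable on $\R^2$ for which $\Gamma_{\veps_1}(M_1)$ and $\Gamma_{\veps_2}(M_2)$ are finite. Then
\[
\Gamma_{\veps_1}(M_1)\cdot\Gamma_{\veps_2}(M_2)\ge2\pi\hbar\,\kappa(\veps_1,\veps_2)^2 .
\]
\end{theorem}

\begin{proof}
We use the state $\sigma$ of (\ref{sigma}) again. Let $w>\Gamma_{\veps_1}(M_1)$, and let $\rho=\sum_i\kb{\fii_i}$ be a state as in the definition of $\Gamma_{\veps_1}(M_1)$. Regard $\fii=(\fii_i)$ as a unit vector in $L^2(\R;\ell^2)$. In $L^2(\R^3;\ell^2)$ consider the unit vectors
\[
\Phi(q,y,x)=\fii(y-q)\,K(x,y),\qquad\Phi'(q,y,x)=\fii(x-q)\,f(x-y)\,g(q).
\]
Let $T$ act, for fixed $q$ and $y$, as $M_1(J_{q;w})$ in the variable $x$ on each component. Then $0\le T\le I$.

Average the first inequality of Lemma \ref{lem:sigma} over $a$ with the probability density $|\fii(a)|^2$, and substitute $q=y-a$. The result is
\[
\sup_a\sigma^\sfq(J_{a;w+\delta})\ge\ip\Phi{T\Phi}\ge\ip{\Phi'}{T\Phi'}-2\|\Phi-\Phi'\| .
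\]
The inverse Fourier transform in $y$ commutes with $T$ and takes $\Phi'$ to $g(q)g(p)e^{ipx/\hbar}\fii(x-q)$. Hence
\[
\ip{\Phi'}{T\Phi'}=\iint g(q)^2g(p)^2\,\tr{W(q,p)\rho W(q,p)^*M_1(J_{q;w})}\,dq\,dp\ge1-\veps_1 .
\]
In the variables $q$, $a=y-q$, $u=x-y$ we have
\[
\Phi-\Phi'=f(u)\,\fii(a)\bigl[g(q+a+\tfrac u2)-g(q)\bigr]+f(u)\bigl[\fii(a)-\fii(a+u)\bigr]g(q).
\]
Since $\hat g$ vanishes outside $J_{0;\delta}$, Plancherel's theorem gives $\|g(\cdot+t)-g\|\le\min\{2,|t|\delta/\hbar\}$. Therefore
\[
\|\Phi-\Phi'\|\le\Bigl(\int|\fii(a)|^2\min\{2,(|a|+\delta)\delta/\hbar\}^2\,da\Bigr)^{1/2}+\sup_{|u|\le\delta/2}\|\fii-\fii(\cdot+u)\| .
\]
Both terms tend to zero as $\delta\to0$, by dominated convergence and the continuity of translations in $L^2$.

Because $FW(q,p)F^*=W(p,-q)$, the same argument applies to $\widehat M_2$ and $\sigma^\sfp$, for any $w'>\Gamma_{\veps_2}(M_2)$. So let $\eta>0$ satisfy $\veps_1+\veps_2+2\eta<1$. For all small $\delta$ there are $a,b$ with $\sigma^\sfq(J_{a;w+\delta})\ge1-\veps_1-\eta$ and $\sigma^\sfp(J_{b;w'+\delta})\ge1-\veps_2-\eta$. Lemma \ref{lem:state} gives $(w+\delta)(w'+\delta)\ge2\pi\hbar\,\kappa(\veps_1+\eta,\veps_2+\eta)^2$. Let $\delta\to0$, then $\eta\to0$, and take the infimum over $w,w'$.
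\end{proof}

\section{Conclusion}

The uncertainty relation for error bars is the uncertainty relation for states, applied to the state (\ref{sigma}). Neither an invariant mean nor the theory of covariant observables is needed to prove it.

Resolution widths behave differently. An approximate joint measurement of position and momentum can be projection valued, with both resolution widths equal to zero. The trade-off is restored once the resolution is required to be attained by the translates of a single state.

\end{document}
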